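\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\lt}{{\rm lt}}

\begin{document}
\title{Quantum cluster varieties, the Frobenius map\\ and the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and main definitions}

Quantum cluster ${\cal X}$-varieties were introduced by V.~Fock and A.~Goncharov \cite{FG}. They are glued from quantum tori by conjugations with the quantum dilogarithm.

The quantization theorem of \cite{FG} has two parts. The gluing maps satisfy the required relations, so that the quantum space ${\cal X}_q$ exists (Proposition 3.8 there). At a root of unity, the $N$-th powers of the coordinates define a Frobenius map ${\cal X}_q\to{\cal X}$ (Theorem 3.11 there). We regard this as the main theorem of \cite{FG}; the finite type pairings and the motivic class from that paper are not discussed here.

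We give a short self-contained proof. It rests on two observations. First, the Laurent polynomials which survive a given mutation form a graded algebra, whose completion contains the quantum dilogarithm of any other mutation, taken with a suitable sign. This makes the quantum Laurent phenomenon immediate. Second, a Laurent polynomial whose highest and lowest terms coincide is a monomial, and these two terms are computed tropically. So a relation between tropical mutations holds for quantum mutations as well.

\subsection{Seeds and quantum mutations: definitions}

\paragraph{Seeds.} We keep the conventions of \cite{FG}. A {\it seed} $\ii$ consists of a lattice $\Lambda$ with a skew-symmetric $\Q$-valued form $(\ast,\ast)$, a finite basis $\{e_i\}_{i\in I}$, a set $I_0\subset I$ of frozen indices, and positive integers $d_i$. The numbers $\varepsilon_{ij}:=(e_i,e_j)d_j$ must be integers unless both indices are frozen. Put $[a]_+:=\max(a,0)$. The {\it mutation} at $k\in I-I_0$ replaces the basis by
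$$
e_k'=-e_k,\qquad e_i'=e_i+[\varepsilon_{ik}]_+e_k\quad(i\ne k).
$$
It changes the signs of $\varepsilon_{ik}$ and $\varepsilon_{ki}$, and for $i,j\neq k$ gives
\begin{equation}\label{eps}
\varepsilon'_{ij}=\varepsilon_{ij}+[\varepsilon_{ik}]_+\varepsilon_{kj}+\varepsilon_{ik}[-\varepsilon_{kj}]_+ .
\end{equation}
A {\it cluster transformation} $\cc:\ii\to\ii'$ is a finite sequence of mutations and of renumberings of the basis preserving $I_0$. Thus all our seeds live in one lattice.

\paragraph{Quantum tori.} Fix a positive common multiple $D$ of the $d_i$ with $D(\Lambda,\Lambda)\subset\Z$. A {\it ground ring} is a commutative domain $R$ with a unit $\xi$; we write $q^r:=\xi^{Dr}$. The {\it generic} case is $R=\Z[\xi^{\pm1}]$ with $\xi$ a variable, and the {\it classical} case is $\xi=1$. The quantum torus $\T=\T_\Lambda$ has an $R$-basis $\{X_v\}_{v\in\Lambda}$, with
$$
X_vX_w=q^{(v,w)}X_{v+w}.
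$$
We call its elements {\it Laurent polynomials}. It is an Ore domain, and $\TT=\TT_\Lambda$ denotes its skew field of fractions. An isometry $L$ of $\Lambda$ acts on both by $X_v\mapsto X_{Lv}$. In the generic case there is an antiautomorphism $\ast$ which fixes each $X_v$ and inverts $\xi$.

\paragraph{Quantum mutations.} A {\it mutable vector} is a non-zero $\gamma\in\Lambda$ equipped with a positive divisor $d$ of $D$ such that $\langle\gamma,v\rangle:=d\,(\gamma,v)$ is an integer for all $v\in\Lambda$. Our examples are $\pm e_k$ with $d=d_k$, for $k$ non-frozen. Put $q_\gamma:=q^{1/d}$, define rational functions $G_a$, $a\in\Z$, by
\begin{equation}\label{G}
G_0(x)=1,\qquad G_a(x)=(1+q_\gamma^{2a-1}x)\,G_{a-1}(x),
\end{equation}
and set
\begin{equation}\label{phi}
\varphi_\gamma(X_v):=X_v\,G_{\langle\gamma,v\rangle}(X_\gamma).
\end{equation}
This is an automorphism of $\TT$, see Lemma \ref{elem}. The quantum mutation of \cite[Definition 3.2]{FG} is $\varphi_{e_k}$, see (\ref{ad}).

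Suppose that $\cc:\ii\to\ii'$ mutates successively at the basis vectors $\gamma_1,\dots,\gamma_n$. Put $\cc^q:=\varphi_{\gamma_1}\circ\dots\circ\varphi_{\gamma_n}$. Then $\cc^q(X_{e_i'})$ expresses the $i$-th coordinate of $\ii'$ through the coordinates of $\ii$. We say that $\cc^q$ is {\it trivial} if
$$
\cc^q(X_{e'_i})=X_{e_i}\quad\mbox{for all } i\in I.
$$
In the generic case this forces $(e_i',e_j')=(e_i,e_j)$.

For $\xi=1$ a mutation sends the new coordinates to $X_k^{-1}$ and $X_iX_k^{[\varepsilon_{ik}]_+}(1+X_k)^{-\varepsilon_{ik}}$, where $X_i:=X_{e_i}$. These maps define the classical space ${\cal X}$. Their tropicalizations are
\begin{equation}\label{trop}
x_k'=-x_k,\qquad x_i'=x_i+[\varepsilon_{ik}]_+x_k-\varepsilon_{ik}[x_k]_+\quad(i\neq k).
\end{equation}
Composing them, we get a piecewise linear map $\cc^t:\R^I\to\R^I$.

\paragraph{The two groupoids.} Let $i,j$ be distinct non-frozen indices. Assume that either $\varepsilon_{ij}=0$, and put $p=0$, or $\varepsilon_{ji}=1$ and $\varepsilon_{ij}=-p$ with $p\in\{1,2,3\}$. Define $h\in\{2,3,4,6\}$ by $2\cos(\pi/h)=\sqrt p$. The {\it standard $(h+2)$-gon} consists of $h+2$ mutations at $i,j,i,\dots$, followed by the transposition of $i$ and $j$ if $h$ is odd.

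The objects of the groupoids $\widehat{\cal G}$ and ${\cal G}$ of \cite{FG} are the seeds of a mutation class, and the morphisms are generated by mutations and seed isomorphisms. In $\widehat{\cal G}$ mutations are involutive and the standard polygons are imposed as relations. In ${\cal G}$ one imposes all the relations which hold on both classical spaces ${\cal X}$ and ${\cal A}$. We shall not need the space ${\cal A}$.

\subsection{The quantum space and its Frobenius map}

Let ${\rm QPos}^*$ be the category of quantum tori and subtraction-free rational $\ast$-maps. Let ${\mathbb L}({\cal X}_q):=\bigcap_\cc\cc^q(\T)$, where $\cc$ runs over the cluster transformations starting at a given seed. This is the algebra of universally Laurent polynomials. For $\xi=1$ we denote it by ${\mathbb L}({\cal X})$.

\begin{theorem}\label{main}
a) Let $\cc$ be a standard $(h+2)$-gon, or any cluster transformation which is trivial on the classical space ${\cal X}$. Then $\cc^q$ is trivial over every ground ring. The generic quantum mutations define functors $\widehat{\cal G}\to{\rm QPos}^*$ and ${\cal G}\to{\rm QPos}^*$.

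b) Let $N$ be odd. Assume that $\xi^N=1$ and that $q^{1/d_k}$ has order $N$ for every non-frozen $k$. Denote the classical monomials by $Y_v$. Then the homomorphism
$$
{\mathbb F}_N^*:Y_v\longmapsto X_{Nv}=X_v^N
$$
intertwines the classical and quantum cluster transformations. So it defines a map ${\mathbb F}_N:{\cal X}_q\to{\cal X}$ with ${\mathbb F}_N^*Y_i=X_i^N$ in each seed, and embeds ${\mathbb L}({\cal X})$ into the center of ${\mathbb L}({\cal X}_q)$.
\end{theorem}

{\bf Example}. Let $(e_1,e_2)=1$ and $d_1=d_2=1$. Then $\varphi_{e_1}(X_{e_2})=X_{e_2}+X_{e_1+e_2}$, and part b) says that the $N$-th power of this sum is the sum of the $N$-th powers. The standard polygon is the pentagon. Its triviality will come down to the fact that $0,1,1,0,-1,\dots$ is a $5$-periodic solution of $u_{m-1}+u_{m+1}=[u_m]_+$.

\vskip2mm
{\bf Remarks}. 1. The functor on $\widehat{\cal G}$ is Proposition 3.8 of \cite{FG}. The functor on ${\cal G}$ is stated there as an expectation.

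2. In Theorem 3.11 of \cite{FG} the form is integral, $q$ and all $q^{d_k}$ have order $N$, and $N$ is prime to the numbers $2\varepsilon_{ij}$ in every seed. The root $q^{1/d_k}$ is taken among the $N$-th roots of unity. This is a case of b): let $D$ be the least common multiple of the $d_k$, which is prime to $N$, and let $\xi$ be the $N$-th root of unity with $\xi^D=q$. We need no condition on $\varepsilon_{ij}$.

3. Like that theorem, part b) gives a central subalgebra. The center can be larger, even for a non-degenerate form: take $N=3$ and four frozen vectors whose integral form has Pfaffian $3$.

\paragraph{Earlier proofs.} The statements proved in this paper are known, and there are two routes to part a).

The first treats only the polygons, one type at a time. In \cite[Lemma 3.9]{FG} this is done by iterating a non-commutative recursion. Nakanishi \cite{N2} obtains the dilogarithm identities of types $B_2$ and $G_2$ more neatly, by splitting the factors and applying the pentagon identity repeatedly. The monomial parts of the mutations require a separate check.

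The second covers all relations. Berenstein and Zelevinsky prove the quantum Laurent phenomenon \cite[Section 5]{BZ} by adapting the analysis of upper bounds in \cite{BFZ}, and then compare the quantum and classical exchange graphs \cite[Theorem 6.1]{BZ}. This is transferred to ${\cal X}$-varieties with a non-degenerate form in \cite[Lemma 2.22]{FG2}. Degenerate forms need in addition an extension theorem for periods, see \cite[Proposition 3.4]{KN}. The passage from tropical to classical relations in \cite{CHL,N1} uses sign coherence and Laurent positivity \cite{GHKK}. It yields a sharper criterion than our Proposition \ref{rigid}, involving only the $c$-vectors.

We reach the conclusion of the second route with none of these inputs, and without the pentagon identity. The only fact we quote is the Ore property of $\T$. No composition of quantum mutations in different directions is computed.

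The step which we have not found in the literature is the proof of Basic Lemma \ref{basic}. It replaces Section 5 of \cite{BZ}; the resulting Proposition \ref{upper} is the ${\cal X}$-version, due to \cite{GS}, of \cite[Theorem 5.1]{BZ}. Several other ideas are borrowed. The two ways of writing a mutation, Lemma \ref{elem}b), come from \cite{BZ,Ke}, and enlarging a seed is a device of \cite{FG}. Identity (\ref{FF}) is the quantum counterpart of one in \cite{CHL,N1}; where they conclude by positivity, we compare extreme terms. Section \ref{polygons} is a uniform version of the sector picture of \cite[Section 2.5]{FG}; for real parameters compare \cite{MO}. The proof of b) is that of \cite{FG}, shortened by grouping the factors consecutively. Hypotheses like ours appear for cluster algebras in \cite{NTY}.

\subsection{The structure of the paper}

Section 2 records the properties of a single mutation and proves part b). Section 3 proves the Laurent phenomenon. In Section 4 we deduce part a).

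\section{Quantum mutations and their properties}

\subsection{Mutations at opposite vectors}

A mutable vector $\gamma$ defines an isometry $\tau_\gamma(v):=v+\langle\gamma,v\rangle\gamma$. The multiplication rule gives
\begin{equation}\label{comm}
X_\gamma X_v=q_\gamma^{2a}X_vX_\gamma,\qquad q_\gamma^{a^2}X_vX_\gamma^a=X_{\tau_\gamma v},\qquad\mbox{where } a=\langle\gamma,v\rangle.
\end{equation}

\begin{lemma}\label{elem}
a) Formula (\ref{phi}) defines an automorphism of $\TT$, whose inverse is obtained by replacing $G$ with $1/G$. In the generic case it commutes with $\ast$. For an isometry $L$ one has $L\varphi_\gamma L^{-1}=\varphi_{L\gamma}$.

b) One has $\varphi_\gamma\varphi_{-\gamma}=\varphi_{-\gamma}\varphi_\gamma=\tau_\gamma$.
\end{lemma}

{\bf Proof}. a) By (\ref{G}), $G_a(q_\gamma^{2b}x)G_b(x)=G_{a+b}(x)$. So (\ref{phi}) is multiplicative by (\ref{comm}), and so is its version with $1/G$. Both fix $X_\gamma$. Hence they are mutually inverse automorphisms of the algebra of finite sums $\sum X_vr_v(X_\gamma)$ with rational $r_v$, and therefore of its fraction field $\TT$. Next,
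$$
\ast\bigl(X_vG_a(X_\gamma)\bigr)=\prod_{r=1}^a(1+q_\gamma^{1-2r}X_\gamma)\cdot X_v=X_vG_a(X_\gamma)\qquad\mbox{if } a=\langle\gamma,v\rangle\geq0,
$$
and such $X_v$ generate the skew field. The last claim is clear from (\ref{phi}).

b) We have $G_a(x)G_{-a}(x^{-1})=q_\gamma^{a^2}x^a$, since passing from $a-1$ to $a$ multiplies both sides by $q_\gamma^{2a-1}x$. Now apply (\ref{comm}). \hfill$\Box$

\subsection{The quantum Frobenius map}

\paragraph{Proof of Theorem \ref{main}b).} Since $\xi^N=1$, we have $X_{Nv}X_w=X_{Nv+w}=X_wX_{Nv}$. So ${\mathbb F}_N^*$ is an injective homomorphism into the center of $\T$, and it extends to fractions.

Let $\gamma=e_k$. As $r$ runs through $N$ consecutive integers, $q_\gamma^{2r-1}$ runs through all $N$-th roots of unity, because $N$ is odd. So any $N$ consecutive factors in (\ref{G}) multiply to $1+x^N$, and $G_{Na}(x)=(1+x^N)^a$ for all $a\in\Z$. Therefore
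$$
\varphi_\gamma(X_{Nv})=X_{Nv}(1+X_{N\gamma})^{\langle\gamma,v\rangle}={\mathbb F}_N^*\Bigl(Y_v(1+Y_\gamma)^{\langle\gamma,v\rangle}\Bigr).
$$
The expression in the large brackets is the classical mutation of $Y_v$. Thus ${\mathbb F}_N^*$ intertwines the mutations. It sends Laurent polynomials to central Laurent polynomials in each seed, which gives the last claim. \hfill$\Box$

\section{The quantum dilogarithm and the Laurent phenomenon}

Until Corollary \ref{laurent} the ground ring is the field $K=\Q(\xi)$, with $\xi$ a variable.

\subsection{The Basic Lemma}

For a mutable vector $\beta$, consider the algebra
$$
{\mathbf B}_\beta:=\{f\in\T\mid\varphi_\beta^{-1}(f)\in\T\}.
$$
The function $1/G_a$ is a polynomial for $a\leq0$. Hence
\begin{equation}\label{mono}
X_v\in{\mathbf B}_\beta\quad\mbox{whenever }(v,\beta)\geq0.
\end{equation}

\begin{lemma}[Basic Lemma]\label{basic}
Let $\beta,\gamma$ be linearly independent mutable vectors with $(\gamma,\beta)\geq0$. Let $f,g\in\T$ and $f=\varphi_\gamma(g)$. Then $f\in{\mathbf B}_\beta$ if and only if $g\in{\mathbf B}_\beta$.
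\end{lemma}

{\bf Proof}. Grade $\T$ by a homomorphism $\Lambda\to\Z$ which is zero on $\beta$ and positive on $\gamma$. The map $\varphi_\beta^{-1}$ multiplies each monomial by a rational function of the degree zero element $X_\beta$. So ${\mathbf B}_\beta$ is a graded subalgebra. It contains $X_\gamma$ by (\ref{mono}).

The quantum dilogarithm is the series $\Psi(x)\in1+xK[[x]]$ determined by $\Psi(q_\gamma^2x)=(1+q_\gamma x)\Psi(x)$. By (\ref{G}) we have $G_a(x)=\Psi(q_\gamma^{2a}x)/\Psi(x)$. Complete $\T$ by allowing infinite sums of homogeneous elements with degrees tending to $+\infty$. The denominators of $G_a(X_\gamma)$ are invertible in the completion, and (\ref{phi}), (\ref{comm}) give there
\begin{equation}\label{ad}
f=\Psi(X_\gamma)\,g\,\Psi(X_\gamma)^{-1}.
\end{equation}
So each homogeneous component of $f$ is a finite linear combination of products $X_\gamma^r\,g_n\,X_\gamma^s$, where $r,s\geq0$ and $g_n$ is a homogeneous component of $g$. If $g\in{\mathbf B}_\beta$, all these products lie in ${\mathbf B}_\beta$, and so does $f$. The converse follows in the same way from $g=\Psi(X_\gamma)^{-1}f\,\Psi(X_\gamma)$. \hfill$\Box$

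\subsection{Universally Laurent monomials}

Put ${\mathbf U}_\ii:=\T\cap\bigcap_{j\in I-I_0}{\mathbf B}_{e_j}$.

\begin{proposition}\label{upper}
For every cluster transformation $\cc:\ii\to\ii'$ one has $\cc^q({\mathbf U}_{\ii'})={\mathbf U}_\ii$.
\end{proposition}

{\bf Proof}. It suffices to treat a mutation at $k$. Let $f=\varphi_{e_k}(g)$ and $\tau=\tau_{e_k}$. By Lemma \ref{elem}b),
$$
\varphi_{-e_k}^{-1}(g)=\tau^{-1}(f),\qquad\tau(g)=\varphi_{-e_k}(f).
$$
By the first formula, each of the conditions $f\in{\mathbf B}_{e_k}$ and $g\in{\mathbf B}_{e_k'}$ says that $f,g\in\T$. Assume this, and let $j\neq k$ be non-frozen. We show that $f\in{\mathbf B}_{e_j}$ if and only if $g\in{\mathbf B}_{e_j'}$.

If $\varepsilon_{jk}\leq0$, then $e_j'=e_j$, and this is the Basic Lemma for $\beta=e_j$, $\gamma=e_k$.

If $\varepsilon_{jk}>0$, then $\tau(e_j')=e_j$. So $g\in{\mathbf B}_{e_j'}$ means that $\tau(g)=\varphi_{-e_k}(f)$ lies in ${\mathbf B}_{e_j}$. Apply the Basic Lemma for $\beta=e_j$, $\gamma=-e_k$. \hfill$\Box$

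\vskip2mm
Call $v\in\Lambda$ {\it dominant} for $\ii$ if $(v,e_j)\geq0$ for all non-frozen $j$.

\begin{corollary}\label{laurent}
Let $\cc:\ii\to\ii'$ be a cluster transformation, and let the ground ring be arbitrary. If $v$ is dominant for $\ii'$, then $\cc^q(X_v)\in\T$. If $v$ is dominant for $\ii$, then $(\cc^q)^{-1}(X_v)\in\T$.
\end{corollary}

{\bf Proof}. Apply the factors $\varphi_\gamma^{\pm1}$ to $X_v$ one at a time. Over $K$ each result is a Laurent polynomial, by (\ref{mono}) and Proposition \ref{upper}. Each step can be computed by expanding $G_a(X_\gamma)^{\pm1}$ in powers of $X_\gamma$, and these expansions have coefficients in $\Z[\xi^{\pm1}]$. So all the results have coefficients in $\Z[\xi^{\pm1}]$, and each step commutes with the specialization $\Z[\xi^{\pm1}]\to R$. \hfill$\Box$

\section{Relations between quantum mutations}

The ground ring is again arbitrary.

\subsection{Leading terms and tropicalization}

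Let $\ell:\Lambda\to\R$ be an injective homomorphism. For non-zero $f\in\T$, let $\lt_\ell(f)$ be the term $aX_v$ of $f$ with the largest $\ell(v)$. The map $\lt_\ell$ is multiplicative. So it extends to a homomorphism from $\TT^\times$ to the group of non-zero monomials with coefficients in the fraction field of $R$.

\begin{lemma}\label{lead}
Given $\ell$ and $\cc:\ii\to\ii'$, there is an isometry $L$ such that
$$
\lt_\ell\circ\cc^q=\lt_\ell\circ L,\qquad\cc^t\bigl(\{\ell(e_i)\}\bigr)=\{\ell(Le_i')\}.
$$
It is a product of maps $\tau_\gamma$, where $\gamma$ are among the vectors at which $\cc$ mutates.
\end{lemma}

{\bf Proof}. For a mutation at $\gamma=e_k$, take $L={\rm Id}$ if $\ell(\gamma)<0$, and $L=\tau_\gamma$ if $\ell(\gamma)>0$. The second formula is then (\ref{trop}). The leading term of $G_a(X_\gamma)$ is $1$ in the first case and $q_\gamma^{a^2}X_\gamma^a$ in the second. So $\lt_\ell\,\varphi_\gamma(X_v)=X_{Lv}$ by (\ref{comm}). These monomials are distinct for distinct $v$, so they do not cancel when a linear combination of the $\varphi_\gamma(X_v)$ is brought to a common denominator. This gives the first formula on $\T-\{0\}$, and hence on $\TT^\times$.

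Since $\lt_\ell\circ L=L\circ\lt_{\ell L}$, we can treat the next mutation with $\ell L$ in place of $\ell$, and conclude by induction. \hfill$\Box$

\subsection{Tropically trivial cluster transformations}

\begin{proposition}\label{rigid}
If $\cc^t$ is the identity map of $\R^I$, then $\cc^q$ is trivial.
\end{proposition}

{\bf Proof}. Add to $\ii$ one frozen vector $e_0$, with $d_0=1$ and $(e_0,e_i)=1$ for all $i\in I$. The lattice $M=\Lambda\oplus\Z e_0$ is generated by dominant vectors, since $e_0$ is dominant, and so is $v+ne_0$ for any $v$ and large $n$. Performing $\cc$ on the enlarged seed extends $\cc^q$ to $\TT_M$. It does not affect the vectors $e_i'$ or the tropical coordinates for $i\in I$.

Choose an injective $\ell:M\to\R$. Let $L_\pm$ be the isometries given by Lemma \ref{lead} for $\pm\ell$. By hypothesis $\ell(L_\pm e_i')=\ell(e_i)$, so
$$
L_+e_i'=L_-e_i'=e_i\qquad(i\in I).
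$$
Put $\theta:=\cc^q\circ L_+^{-1}$. It suffices to prove that $\theta={\rm Id}$. This automorphism has three properties.

\vskip1mm
i) It preserves $\TT_\Lambda$ and each subset $X_v\TT_\Lambda$. Indeed, so do $\varphi_\gamma^{\pm1}$ and $\tau_\gamma^{\pm1}$ for $\gamma\in\Lambda$.

ii) It preserves $\lt_\ell$ on $\TT_M^\times$, and $\lt_{-\ell}$ on $\TT_\Lambda^\times$. This follows from Lemma \ref{lead}, because $L_+=L_-$ on $\Lambda$.

iii) If $v$ is dominant for $\ii$, then $\theta(X_v)$ and $\theta^{-1}(X_v)$ are Laurent polynomials. This follows from Corollary \ref{laurent}, because $L_+^{-1}v$ is dominant for $\ii'$.
\vskip1mm

Let $v$ be dominant for $\ii$. Write $\theta(X_v)=X_vF$ and $\theta^{-1}(X_v)=X_vF'$. By i) and iii), $F$ and $F'$ are Laurent polynomials lying in $\TT_\Lambda$. By ii), $\lt_\ell F=\lt_\ell F'=1$, so $\ell\leq0$ on all their exponents. Applying $\theta$ to the definition of $F'$, we find
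\begin{equation}\label{FF}
F\cdot\theta(F')=1.
\end{equation}
By ii) this gives $\lt_{-\ell}(F)\,\lt_{-\ell}(F')=1$. So the minima of $\ell$ on the exponents of $F$ and of $F'$ add up to zero. Neither is positive, so both vanish. Hence $F=1$.

Thus $\theta$ fixes $X_v$ for all dominant $v$, and these vectors generate $M$. \hfill$\Box$

\subsection{The standard $(h+2)$-gons}\label{polygons}

\begin{lemma}\label{period}
For an integer $h\geq3$, every real solution of $u_{m-1}+u_{m+1}=2\cos(\pi/h)\,[u_m]_+$ satisfies $u_{m+h+2}=u_m$.
\end{lemma}

{\bf Proof}. Repeating the $h+2$ numbers
$$
0,\quad\sin\frac{\pi}{h},\quad\sin\frac{2\pi}{h},\quad\dots,\quad\sin\frac{(h-1)\pi}{h},\quad0,\quad-\sin\frac{\pi}{h}
$$
gives a periodic solution $z_m$. No two consecutive terms have opposite signs. So $m\mapsto az_{m+n}+bz_{m+n+1}$ is a solution for all $a,b\geq0$ and $n\in\Z$. The vectors $(z_n,z_{n+1})$ cross the positive quadrant from one axis to the other, and then visit the two negative half-axes. So the sectors spanned by consecutive vectors cover the plane, and our solutions realize all initial values $(u_0,u_1)$. \hfill$\Box$

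\begin{lemma}\label{gon}
If $\cc$ is a standard $(h+2)$-gon, then $\cc^t={\rm Id}$.
\end{lemma}

{\bf Proof}. Let $k_m=i$ for odd $m$ and $k_m=j$ for even $m$, and mutate at $k_1,k_2,\dots$ indefinitely. Just before the $m$-th mutation, $\varepsilon_{k_{m+1}k_m}=b_m$ and $\varepsilon_{k_mk_{m+1}}=-b_{m+1}$. Here $b_1,b_2,\dots$ is the sequence $1,p,1,p,\dots$ if $p>0$, and is zero if $p=0$.

Take a point of $\R^I$. After $m$ mutations, denote its coordinates at $k_m,k_{m+1}$ by $x_m,-x_{m+1}$. For any further index $r$, denote the entries $\varepsilon_{rk_m},\varepsilon_{rk_{m+1}}$ at that moment by $y_m,-y_{m+1}$. Formulas (\ref{trop}) and (\ref{eps}) read
$$
x_{m-1}+x_{m+1}=b_m[x_m]_+,\qquad y_{m-1}+y_{m+1}=b_{m+1}[y_m]_+.
$$
The function $\delta(x,y):=y[x]_+-[y]_+x$ satisfies $\delta(-x,-y)=-\delta(x,y)$. So by (\ref{trop}) the $m$-th mutation adds $\delta(x_m,y_m)$ to the coordinate at $r$. We must show that $x_{m+h+2}=x_m$ and that $S:=\sum_{m=1}^{h+2}\delta(x_m,y_m)$ vanishes.

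If $p=0$, then $(x_{m+2},y_{m+2})=-(x_m,y_m)$, and both claims follow. If $p>0$, then $u_m:=\sqrt{b_m}\,x_m$ and $w_m:=y_m/\sqrt{b_m}$ satisfy the recursion of Lemma \ref{period}. So they are $(h+2)$-periodic. So is $b_m$, since $h$ is odd only for $p=1$, and hence so is $x_m$. Finally, $\delta(x_m,y_m)=\delta(u_m,w_m)$, and by periodicity
$$
\sqrt p\;S=\sum_{m=1}^{h+2}\Bigl(w_m(u_{m-1}+u_{m+1})-(w_{m-1}+w_{m+1})u_m\Bigr)=0.\eqno\Box
$$

\paragraph{Proof of Theorem \ref{main}a).} For a standard polygon, $\cc^t={\rm Id}$ by Lemma \ref{gon}. If $\cc$ is trivial on ${\cal X}$, then Lemma \ref{lead} with $\xi=1$ gives $Le_i'=e_i$ for every injective $\ell$. So $\cc^t$ fixes a dense subset of $\R^I$, and again $\cc^t={\rm Id}$. In both cases $\cc^q$ is trivial over every ground ring by Proposition \ref{rigid}.

Thus the quantum mutations satisfy the defining relations of $\widehat{\cal G}$ and of ${\cal G}$. They are subtraction-free by (\ref{G}) and (\ref{phi}), and commute with $\ast$ by Lemma \ref{elem}. So they define the two functors. \hfill$\Box$

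\begin{thebibliography}{GHKK}

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, {\it Cluster algebras III: Upper bounds and double Bruhat cells}. Duke Math. J. 126 (2005), 1--52.

\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, {\it Quantum cluster algebras}. Adv. Math. 195 (2005), 405--455. arXiv:math/0404446.

\bibitem[CHL]{CHL} P. Cao, M. Huang, F. Li, {\it A conjecture on $C$-matrices of cluster algebras}. Nagoya Math. J. 238 (2020).

\bibitem[FG]{FG} V. V. Fock, A. B. Goncharov, {\it Cluster ensembles, quantization and the dilogarithm}. Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 865--930. arXiv:math/0311245.

\bibitem[FG2]{FG2} V. V. Fock, A. B. Goncharov, {\it The quantum dilogarithm and representations of quantum cluster varieties}. Invent. Math. 175 (2009), 223--286. arXiv:math/0702397.

\bibitem[GS]{GS} A. Goncharov, L. Shen, {\it Quantum geometry of moduli spaces of local systems and representation theory}. arXiv:1904.10491.

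\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, {\it Canonical bases for cluster algebras}. J. Amer. Math. Soc. 31 (2018), 497--608.

\bibitem[KN]{KN} R. M. Kashaev, T. Nakanishi, {\it Classical and quantum dilogarithm identities}. SIGMA 7 (2011), 102. arXiv:1104.4630.

\bibitem[Ke]{Ke} B. Keller, {\it On cluster theory and quantum dilogarithm identities}. In: Representations of algebras and related topics, Eur. Math. Soc., 2011.

\bibitem[MO]{MO} J. Machacek, N. Ovenhouse, {\it Discrete dynamical systems from real valued mutation}. Experimental Mathematics.

\bibitem[N1]{N1} T. Nakanishi, {\it Synchronicity phenomenon in cluster patterns}. arXiv:1906.12036.

\bibitem[N2]{N2} T. Nakanishi, {\it Pentagon relation in quantum cluster scattering diagrams}. arXiv:2202.01588.

\bibitem[NTY]{NTY} B. Nguyen, K. Trampel, M. Yakimov, {\it Root of unity quantum cluster algebras and discriminants}. arXiv:2012.02314.

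\end{thebibliography}
\end{document}
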